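\documentclass[reqno,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}_\Omega}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Optimal H\"older stability for time-dependent electromagnetic potentials]{Determining the time-dependent electromagnetic potential of the Schr\"odinger equation with the optimal interior H\"older exponent}
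\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a time-dependent electromagnetic potential $(A,q)$, in a fixed gauge, from the Dirichlet-to-Neumann map of the Schr\"odinger equation in a bounded $C^2$ domain of $\R^n$, $n\geq2$. For potentials bounded in $W^{m+1,\infty}\times W^{m,\infty}$, where $m\geq1$ is any integer, we prove H\"older stability with exponents $\frac{m+1}{m+5}$ for $A$ and $\frac m{m+5}$ for $q$, uniformly on compact subsets of the space-time cylinder. An example in the ball shows that both exponents are optimal, for every $m$ and every $n$. On the whole cylinder, the estimates hold with $5$ replaced by any number larger than $11/2$. The potentials are not required to agree on the boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Fix $T>0$ and a bounded connected open set $\Omega\subset\R^n$, $n\geq2$, of class $C^2$, with outward unit normal $\nu$. Put $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\pd\Omega$. For an integer $m\geq1$ and $M>0$, let $\cP_m(M)$ be the set of real-valued pairs $(A,q)$ such that
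$$\norm{A}_{W^{m+1,\infty}(Q)^n}+\norm{q}_{W^{m,\infty}(Q)}\leq M.$$
With $\Delta_A:=(\nabla+iA)\cdot(\nabla+iA)$, such a pair gives rise to the problem
\begin{equation}\label{ibvp}
(i\pd_t+\Delta_A+q)u=0\ \mbox{in}\ Q,\qquad u(0,\cdot)=0\ \mbox{in}\ \Omega,\qquad u=g\ \mbox{on}\ \Sigma.
\end{equation}
We write $H^{r,s}:=H^r(0,T;L^2)\cap L^2(0,T;H^s)$ and, as in \cite{KS,KT}, take the inputs in
$$\cH(\Sigma):=\{g\in H^{\frac94,\frac32}(\Sigma);\ g(0,\cdot)=\pd_tg(0,\cdot)=0\}.$$
Then \eqref{ibvp} has a unique solution $u\in H^{1,2}(Q)$, and the Dirichlet-to-Neumann (DN) map
$\Lambda_{A,q}g:=(\pd_\nu+iA\cdot\nu)u$ is bounded from $\cH(\Sigma)$ to $L^2(\Sigma)$. Given two pairs $(A_j,q_j)$, $j=1,2$, we ask for the best power of
$$\eps:=\norm{\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2}}_{\cH(\Sigma)\to L^2(\Sigma)}$$
that controls their difference.

The DN map does not change when $(A,q)$ is replaced by $(A-\nabla\phi,q+\pd_t\phi)$ with $e^{i\phi}=1$ on $\Sigma$. We remove this freedom by requiring
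\begin{equation}\label{gauge}
\nabla\cdot(A_1-A_2)=0\ \mbox{in}\ Q,\qquad \int_\Gamma(A_1-A_2)(t,\cdot)\cdot\nu=0
\end{equation}
for all $t\in(0,T)$ and every connected component $\Gamma$ of $\pd\Omega$. The second condition follows from the first when $\pd\Omega$ is connected. In general it is needed. Indeed, if $\phi$ is harmonic in a spherical shell and equals $0$ and $2\pi$ on the two spheres, then $\Lambda_{\nabla\phi,0}=\Lambda_{0,0}$.

\subsection{What is known so far}
For time-independent coefficients, H\"older stability from the DN map is due to Bellassoued and Choulli \cite{BC}, Bellassoued and Dos Santos Ferreira \cite{BD} and Bellassoued \cite{Be}. For time-dependent potentials, Eskin \cite{E} proved uniqueness up to gauge, and logarithmic estimates were given in \cite{CKS,BA}.

The first H\"older estimate in the time-dependent case is that of Kian and Soccorsi \cite[Theorem 1.1]{KS}. They take $\Omega$ simply connected, $A_j$ bounded in $W^{5,\infty}\cap H^6$ and $q_j$ bounded in $W^{4,\infty}$. They assume that $A_1$ and $A_2$ have the same divergence and agree to order five on $\Sigma$. Their conclusion is
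\begin{equation}\label{KS}
\norm{A_1-A_2}_{L^2(0,T;H^5(\Omega))}\leq C\eps^r,\qquad\norm{q_1-q_2}_{H^{-1}(Q)}\leq C\eps^s,
\end{equation}
where the proof gives $r=1/(346+9n)$ and an unspecified $s=s(n)>0$. Kian and Tetlow \cite{KT} extended this to simple manifolds, with unspecified exponents, for magnetic potentials in $W^{6,\infty}\cap H^{3n+4}$ that agree to order $3n+3$ on $\Sigma$. These two papers are the closest to ours. Later work treats partial data \cite{BF}, Hermitian connections \cite{Te}, nonlinear equations \cite{LUY,KLV} and initial-to-final data \cite{CZ}. For a time-independent potential in the wave equation, exponents close to one were obtained by Bao and Yun \cite{BY}. We know of no earlier work that identifies the best exponent for the present problem.

\subsection{Main results}
The first estimate holds on the whole cylinder.

\begin{theorem}\label{t1}
Let $m\geq1$, $M>0$ and $\kappa>11/2$. There is $C=C(\Omega,T,m,M,\kappa)$ such that all $(A_j,q_j)\in\cP_m(M)$, $j=1,2$, obeying \eqref{gauge} satisfy
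\begin{equation}\label{glob}
\norm{A_1-A_2}_{L^\infty(Q)}\leq C\eps^{\frac{m+1}{m+\kappa}},\qquad
\norm{q_1-q_2}_{L^\infty(Q)}\leq C\eps^{\frac{m}{m+\kappa}}.
\end{equation}
\end{theorem}

Our main result is that $\kappa=5$ is admissible in the interior, under the same hypotheses.

\begin{theorem}\label{t2}
Let $m\geq1$, $M>0$ and let $K\subset Q$ be compact. There is $C=C(\Omega,T,m,M,K)$ such that all $(A_j,q_j)\in\cP_m(M)$, $j=1,2$, obeying \eqref{gauge} satisfy
\begin{equation}\label{loc}
\norm{A_1-A_2}_{L^\infty(K)}\leq C\eps^{\frac{m+1}{m+5}},\qquad
\norm{q_1-q_2}_{L^\infty(K)}\leq C\eps^{\frac{m}{m+5}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t3}
Let $\Omega$ be the unit ball of $\R^n$, $n\geq2$, let $K\subset Q$ be a compact neighborhood of $(T/2,0)$, and let $m\geq1$, $M>0$ and $\kappa<5$. For all large $\mu$ there are $(A_j,q_j)\in\cP_m(M)$, smooth, supported in $K$ and obeying \eqref{gauge}, such that
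$$\norm{A_1-A_2}_{L^\infty(K)}\geq C^{-1}\mu^{-m-1},\qquad\norm{q_1-q_2}_{L^\infty(K)}\geq C^{-1}\mu^{-m},\qquad\eps\leq C\mu^{-m-\kappa},$$
with $C$ independent of $\mu$. Hence neither exponent in Theorem \ref{t2} can be increased.
\end{theorem}

\subsection{Comments and outline}
The class $\cP_1(M)$ is the one in which \cite{KS} constructs the DN map, so our estimates need no further smoothness. The exponents are independent of $n$ and tend to one as $m\to\infty$. The hypotheses of \cite{KS} imply ours with $m=4$. By interpolation with the $H^6$ bound, Theorem \ref{t1} then gives \eqref{KS} for all $r<5/57$ and $s<8/19$, with $L^\infty(Q)$ in place of $H^{-1}(Q)$. The interior exponents for $m=4$ are $5/8$ and $1/2$.

Two questions remain open. We do not know whether \eqref{glob} holds for $5\leq\kappa\leq11/2$, since our proof of \eqref{loc} is not uniform near $\pd Q$. Also, Theorem \ref{t3} does not rule out better exponents in particular domains other than the ball.

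We replace the plane waves of \cite{KS} by normalized waves of frequency $\la$ that focus at one point. Their product determines the potential with a loss $\la^2$. The input norm costs $\la^{9/2}$ and each of the two traces gains $\la^{-1/2}$, which explains the number $11/2$. To reach $5$ we use the fact that the scattered wave stays in $\Omega$ and meets the boundary about $\la$ times. An observability inequality turns this into a further gain $\la^{-1/2}$. In the ball, gaps in the spectrum prevent a second gain of this kind on the input side.

Several ingredients are borrowed. These are the Carleman estimate of Baudouin and Puel \cite{BP}, the classical radial gauge, and propagation estimates by monotone observables in the spirit of \cite{HSS}. We absorb quadratic errors by interpolation as in \cite{SU}. Lemma \ref{lqual} combines an argument of \cite{KT} with the constancy of integer-valued $H^{1/2}$ functions \cite{BBM}.

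Section \ref{s2} collects preliminary facts. Section \ref{s3} constructs the focusing solutions, and Section \ref{s4} uses them to estimate the dyadic blocks of the potentials. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

\section{Analysis of the forward problem and of the gauge}\label{s2}

Up to the end of Section \ref{s6}, the pairs $(A_j,q_j)$ are as in Theorem \ref{t1}. We put
$$P_j:=i\pd_t+\Delta_{A_j}+q_j,\quad\Lambda_j:=\Lambda_{A_j,q_j},\quad A:=A_1-A_2,\quad q:=q_1-q_2,\quad D:=-i\nabla.$$
A norm without subscript is the $L^2$ norm in $x$.

\subsection{Energy and observability estimates}
The Dirichlet realization of $-\Delta_{A_j(t)}-q_j(t)$ is self-adjoint on the fixed domain $H^2\cap H^1_0(\Omega)$ and is Lipschitz in $t$. It therefore generates a unitary propagator which is bounded on $H^2\cap H_0^1$, see \cite{Ka}. By interpolation and duality, the propagator is also bounded on $H_0^1(\Omega)$ and $H^{-1}(\Omega)$. All bounds are uniform on $\cP_1(M)$. If $P_jz=F$, $z|_\Sigma=0$, and $z$ vanishes at $t=0$ or at $t=T$, then
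\begin{equation}\label{energy}
\norm{z(t)}\leq\norm{F}_{L^1(0,T;L^2)},\qquad\norm{\pd_tz(t)}+\norm{z(t)}_{H^2}\leq C\norm{F}_{W^{1,1}(0,T;L^2)}.
\end{equation}
The second bound comes from the equation for $\pd_tz$, elliptic regularity and Gronwall's lemma. Problem \eqref{ibvp} reduces to this case by subtracting the harmonic extension of $g(t,\cdot)$.

Let $J\subset(0,T)$ be an open interval. By the Carleman estimate of \cite{BP}, there is a continuous weight $\varphi>0$ on $J\times\overline\Omega$ such that, for all large $\varsigma$ and all $w\in H^{1,2}(J\times\Omega)$ vanishing on $J\times\pd\Omega$,
$$\int_{J\times\Omega}e^{-2\varsigma\varphi}(\varsigma|\nabla w|^2+\varsigma^3|w|^2)\leq C\int_{J\times\Omega}e^{-2\varsigma\varphi}|(i\pd_t+\Delta)w|^2+C_\varsigma\norm{\pd_\nu w}^2_{L^2(J\times\pd\Omega)}.$$
For large $\varsigma$ the left side absorbs the lower order terms of $P_2$. Hence there is $t\in J$ with
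\begin{equation}\label{obs}
\norm{w(t)}_{H^1(\Omega)}\leq C_J\big(\norm{P_2w}_{L^2(J\times\Omega)}+\norm{\pd_\nu w}_{L^2(J\times\pd\Omega)}\big).
\end{equation}

\subsection{An integral identity}
With all functions evaluated at time $t$, set
$$\fb_t(u_1,u_2):=\int_\Omega A\cdot(Du_1\,\overline{u_2}+u_1\overline{Du_2})+\big(A\cdot(A_1+A_2)-q\big)u_1\overline{u_2}\,dx.$$
Let $u_1$ and $u_1-w$ solve \eqref{ibvp} for $(A_1,q_1)$ and $(A_2,q_2)$ respectively, with the same input $g$. If $u_2\in H^{1,2}(Q)$ and $P_2u_2=0$, Green's formula gives, for $0<t_1\leq T$,
\begin{equation}\label{id}
\int_0^{t_1}\fb_t(u_1,u_2)\,dt=\int_0^{t_1}\!\!\int_{\pd\Omega}(\Lambda_1-\Lambda_2)g\;\overline{u_2}+i\int_\Omega w(t_1)\overline{u_2(t_1)}\,dx.
\end{equation}

\subsection{The gauge condition}
Fix an open ball $B_0\supset\overline\Omega$ and an even $\theta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $\rho\in2^{\mathbb Z}$, let $S_\rho:=\theta(|D|/\rho)$ and $\Pi_\rho:=S_\rho-S_{\rho/2}$. Let $\mathbb P:=I-\nabla\Delta^{-1}\nabla\cdot$ be the projection onto divergence-free fields in $\R^n$. For a function $V$ on $\Omega$, we write $\norm{V}_{*}:=\norm{\one V}_{H^{-1}(\R^n)}$.

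\begin{lemma}\label{lgauge}
Let $V$ be a divergence-free Lipschitz field on $\overline\Omega$ with zero flux through each component of $\pd\Omega$. Put $V^\circ:=\mathbb P(\one V)$. Then, for $2\leq p<\infty$,
$$\norm{V}_{L^p(\Omega)}\leq C_p\norm{V^\circ}_{L^p(B_0)},\qquad\norm{V}_*\leq C\norm{S_\rho V^\circ}_{L^2(B_0)}+C\rho^{-1}\norm{V}_{L^2(\Omega)}.$$
\end{lemma}

\begin{proof}
Let $Z$ consist of the functions in $W^{1,p}(\Omega)$ that are constant on each component of $\pd\Omega$. Given a smooth field $f$, solve $\Delta h=\nabla\cdot f$ with $h\in Z$, choosing the boundary constants so that $G:=f-\nabla h$ is orthogonal to $\nabla Z$. Elliptic estimates for the Dirichlet problem give $\norm{G}_{L^{p'}}\leq C\norm{f}_{L^{p'}}$ and $\norm{G}_{H^1}\leq C\norm{f}_{H^1}$ in $\Omega$. The hypotheses on $V$ give $\int_\Omega V\cdot f=\int_\Omega V\cdot G$.

Write $\one V=V^\circ+\nabla\phi$. Then $\nabla\phi=-V^\circ$ in $B_0\setminus\overline\Omega$. Apply Poincar\'e's inequality in each component of this set and extend. This gives $\tilde\phi$ with $\phi-\tilde\phi\in Z$ and $\norm{\tilde\phi}_{W^{1,p}(\Omega)}\leq C\norm{V^\circ}_{L^p(B_0)}$. Thus $\int_\Omega V\cdot G=\int_\Omega(V^\circ+\nabla\tilde\phi)\cdot G$, which proves the first bound.

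The field $G$ is divergence-free with zero fluxes, so it extends boundedly to a divergence-free $\tilde G\in H_0^1(B_0)^n$ \cite[Chapter I, Lemma 2.2]{GR}. The second bound follows from
$\int_\Omega V\cdot G=\int S_\rho V^\circ\cdot\tilde G+\int V^\circ\cdot(1-S_\rho)\tilde G$.
\end{proof}

\section{Focusing solutions}\label{s3}

We extend $A_j$ and $q_j$ to $\R^{1+n}$ by Stein's operator \cite[Chapter VI]{St}, followed by a fixed compactly supported cut-off. This extension is linear and bounded on every $W^{k,\infty}$. In particular,
$$a:=\norm{A}_{L^\infty(\R^{1+n})},\qquad b:=\norm{q}_{L^\infty(\R^{1+n})}$$
are comparable to the corresponding norms on $Q$.

Let $\delta\in(0,1/4)$ be small, let $\la$ be large, and put $\ell:=\la^{1-\delta}$. Constants may depend on $\Omega,T,m,M,\delta$ and on fixed cut-offs and profiles. They never depend on $\la$ or on the particular potentials. We use three conventions.
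\begin{itemize}
\item $X\lessapprox Y$ means $X\leq C\la^{c\delta}Y$, where $c$ depends only on $n$ and $m$.
\item A quantity is \emph{negligible} if it is $O(\la^{-N})$ for every $N$. For functions this refers to the $L^2$ norm in $x$.
\item $\norm{u}_{H^N_\la}:=\sum_{|\alpha|\leq N}\la^{-|\alpha|}\norm{\pd_x^\alpha u}$.
\end{itemize}

Mollify $A_j,q_j$ in $(t,x)$ at scale $1/\ell$, using a real compactly supported kernel whose moments of orders $1,\dots,m$ vanish. This gives $A_j^\sharp$, $q_j^\sharp$ and an operator $P_j^\sharp$, with
\begin{equation}\label{moll}
\norm{A_j-A_j^\sharp}_{W^{k,\infty}}\leq C\ell^{k-m-1}\ \ (k\leq2),\qquad\norm{q_j-q_j^\sharp}_{W^{k,\infty}}\leq C\ell^{k-m}\ \ (k\leq1).
\end{equation}
Call $h$ \emph{tame} if $|\pd_{t,x}^\alpha h|\leq C_\alpha\ell^{|\alpha|}$ for all $\alpha$. The derivatives of $A_j^\sharp$ of order at most two are tame, as are those of $q_j^\sharp$ of order at most one.

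For a focus $(s,y)\in\R^{1+n}$ and a profile $\psi\in C_c^\infty(\R^n\setminus\{0\})$, define
\begin{align*}
f_\psi(t,x)&:=(2\pi\la)^{-n/2}\int e^{i(x-y)\cdot\xi-i(t-s)|\xi|^2}\psi(\xi/\la)\,d\xi,\\
\Phi_j(t,x)&:=-\int_0^1A_j^\sharp(t,y+r(x-y))\cdot(x-y)\,dr.
\end{align*}
A line meets the support of $A_j^\sharp(t,\cdot)$ in a set of bounded length. So the derivatives of $\Phi_j$ of order at most two are tame, and $|\Phi_1-\Phi_2|\leq Ca$, uniformly in $y$.

Given profiles $\psi_1,\psi_2$, write $f_j:=f_{\psi_j}$ and let $v_j$ solve
$$P_j^\sharp v_j=0\ \mbox{in}\ \R^{1+n},\qquad v_j(s)=e^{i\Phi_j(s)}f_j(s).$$
We split $\psi_j(\xi/\la)$ by a smooth partition of unity $\varpi((\xi-k)/\ell)$, $k\in\ell\mathbb Z^n$, with $\varpi\in C_c^\infty$. This writes $v_j$ as a sum of $O(\la^{n\delta})$ \emph{pieces} $v_j^k$, with $\dist(k/\la,\supp\psi_j)\leq C\la^{-\delta}$.

\begin{lemma}\label{lbeam}
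The following statements hold uniformly in $(s,y)$.

a) For $|t-s|\leq6/\ell$, the propagator of $P_j^\sharp$ is bounded on each $H^N_\la(\R^n)$, and
$\norm{(v_j-e^{i\Phi_j}f_j)(t)}_{H_\la^N}\leq C_N|t-s|$.

b) Let $\ell^{-2}\leq t_*\leq6/\ell$, $X:=(D-k)/\ell$ and $Y:=(x-y-2(t-s)k)/(\ell t_*)$. Then
$\norm{Y^\beta X^\alpha v_j^k(t)}\leq C_{\alpha\beta}$ for $|t-s|\leq t_*$. In particular, for $\ell^{-2}\leq|t-s|\leq6/\ell$, the pieces and their derivatives are negligible outside
\begin{equation}\label{cone}
\Big\{x;\ \dist\Big(\frac{x-y}{2\la(t-s)},\supp\psi_j\Big)\leq\la^{-\delta/2}\Big\}.
\end{equation}
The same is true if $e^{i\Phi_j}$ is omitted from the initial state. It is also true for $f_j$, with no upper bound on $|t-s|$.
\end{lemma}

\begin{proof}
We translate $(s,y)$ to the origin and drop the index $j$.

a) The commutator $[P^\sharp,\la^{-|\alpha|}\pd_x^\alpha]$ is uniformly bounded from $H_\la^{|\alpha|}$ to $L^2$. This gives the first claim. The field $A':=A^\sharp+\nabla\Phi$ satisfies
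$$A'\cdot\nabla=\sum_{k<l}\Big(\int_0^1r\,(\pd_kA^\sharp_l-\pd_lA^\sharp_k)(t,rx)\,dr\Big)L_{kl},\qquad L_{kl}:=x_k\pd_l-x_l\pd_k,$$
where subscripts denote components. Moreover $L_{kl}f_\psi=f_{L_{kl}\psi}$. Hence
$$P^\sharp(e^{i\Phi}f)=e^{i\Phi}\big(2iA'\cdot\nabla+i\nabla\cdot A'-|A'|^2+q^\sharp-\pd_t\Phi\big)f$$
is a finite sum of tame functions times free waves with fixed profiles. It is bounded in every $H^N_\la$, and Duhamel's formula gives the second claim.

b) We have $[P^\sharp,Y]=2it_*^{-1}(X+A^\sharp/\ell)$. Also, $[P^\sharp,X]$ is $\la/\ell$ times a first degree polynomial in $X$ with tame coefficients, and $\la/\ell\leq6/t_*$. The commutators of $X$ with $Y$ and with tame functions are tame. So, if $Z$ is a product of $N$ components of $X$ and $Y$, then $t_*[P^\sharp,Z]$ is a combination, with tame coefficients, of such products of length at most $N$. All the norms $\norm{Zv^k(0)}$ are bounded, and Gronwall's lemma gives the estimate. Finally, for $t_*=|t|$ we have $|Y|\geq\la^{\delta/2}$ outside \eqref{cone}. For $f$, the commutator with $X$ vanishes, so $t_*$ need not be bounded.
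\end{proof}

We turn these functions into exact solutions as follows. Suppose that $\tilde v$ vanishes for $|t-s|\geq4/\ell$. Let $z$ solve $P_jz=-P_j\tilde v$, with $z|_\Sigma=0$ and zero initial or final state. By \eqref{energy},
\begin{equation}\label{corr}
\sup_t\norm{z(t)}_{H^1_\la(\Omega)}\leq C\ell^{-1}\sup_t\big(\norm{P_j\tilde v}_{L^2(\Omega)}+\la^{-2}\norm{\pd_tP_j\tilde v}_{L^2(\Omega)}\big).
\end{equation}
From now on, $\chi(t):=\theta(\ell(t-s))$.

\begin{lemma}\label{lexact}
Let $|y|\leq\la^{\delta/2}$ and $2/\ell\leq s\leq T-2/\ell$. There are solutions $u_j=\chi v_j+z_j\in H^{1,2}(Q)$ of $P_ju_j=0$, with $z_j|_\Sigma=0$, such that $u_1=0$ for $t\leq s-2/\ell$, $u_2=0$ for $t\geq s+2/\ell$, and
$$\sup_t\norm{z_j}_{H^1_\la(\Omega)}\lessapprox\la^{-m-1},\qquad
\norm{u_j}_{L^2(\Sigma)}+\la^{-9/2}\norm{u_j}_{\cH(\Sigma)}\leq C\la^{-1/2}(\log\la)^{1/2}.$$
The logarithm can be omitted when $y$ stays in a compact subset of $\Omega$.
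\end{lemma}

\begin{proof}
We have $P_j(\chi v_j)=i\chi'v_j+\chi(P_j-P_j^\sharp)v_j$. The first term is negligible in $\Omega$, because \eqref{cone} does not meet $\Omega$ when $|t-s|\geq1/\ell$. Thus \eqref{moll} and \eqref{corr} give the bound on $z_j$.

By stationary phase, $|f_\psi|\leq C\la^{n/2}(1+\la^2|t-s|)^{-n/2}$. Moreover $\la^{-n/2}f_\psi$ decays rapidly in $\la|x-y|+\la^2|t-s|$, unless $|x-y|$ is comparable to $\la|t-s|$. Hence
$$\int_\R|f_\psi(t,x)|^2dt\leq C\la^{-1}(|x-y|+\la^{-1})^{1-n}.$$
The integral of the right side over $\pd\Omega$ is $O(\la^{-1}\log\la)$, and it is $O(\la^{-1})$ for $y$ away from $\pd\Omega$. The same bounds hold for $\la^{-2k}\pd_t^k(\chi e^{i\Phi_j}f_j)$.

By Lemma \ref{lbeam} a) and the equation, $r_j:=v_j-e^{i\Phi_j}f_j$ satisfies $\norm{\pd_t^kr_j}_{H^1_\la}\leq C\la^{2k}/\ell$. The trace inequality then gives $\la^{-4k}\norm{\pd_t^k(\chi r_j)}^2_{L^2(\Sigma)}\leq C\la\ell^{-3}\leq C\la^{-1}$. We conclude by interpolating between $k=0$ and $k=3$, and by noting that the $L^2(0,T;H^{3/2}(\pd\Omega))$ norm of $\chi v_j$ is $O(\la^2)$.
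\end{proof}

\section{Estimation of the dyadic blocks}\label{s4}

The leading part of the left side of \eqref{id} is
$$\cN(s,y):=\int_\R\fn_t\,dt,\qquad\fn_t:=\int_\Omega A\cdot(Df_1\,\overline{f_2}+f_1\overline{Df_2})-qf_1\overline{f_2}\,dx.$$
Clearly $|\fb_t(u_1,u_2)|\leq C(\la a+b)\norm{u_1}_{H^1_\la}\norm{u_2}_{H^1_\la}$, and $|\cN|\leq C(\la a+b)$ everywhere. Lemma \ref{lbeam} a) and the bounds $|\nabla\Phi_j|\leq C$, $|\Phi_1-\Phi_2|\leq Ca$ give
\begin{equation}\label{bn}
|\fb_t(v_1,v_2)-\fn_t|\leq C\big(a+(|t-s|+a)(\la a+b)\big),\qquad|t-s|\leq2/\ell.
\end{equation}
Insert the solutions of Lemma \ref{lexact} in \eqref{id} with $t_1=T$. Only the times $|t-s|\leq2/\ell$ contribute, and $f_j$ is negligible in $\Omega$ for $|t-s|\geq1/\ell$. Hence, for $(s,y)$ as in that lemma,
\begin{equation}\label{N1}
|\cN(s,y)|\lessapprox\la^{7/2}\eps+\la^{-1}(\la^{-1}+a)(\la a+b).
\end{equation}

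We now invert the map $(A,q)\mapsto\cN$. It sees only the following gauge transform of $(\one A,\one q)$:
$$\phi:=\Delta^{-1}\nabla\cdot(\one A),\qquad A^\circ:=\one A-\nabla\phi=\mathbb P(\one A),\qquad q^\circ:=\one q+\pd_t\phi.$$
Note that $\norm{\pd_t^k\phi}_{L^\infty}\leq C\norm{\pd_t^kA}_{L^\infty}$ for $k\leq m+1$.

\begin{lemma}\label{linv}
Fix $\eta\in(0,1/4)$. There are $c_0>0$ and finitely many pairs of profiles $(\psi_1,\psi_2)$, with $\psi_j$ supported within distance $\eta$ of a unit vector $e_j$, such that the associated functions $\cN_p$ satisfy
$$\theta\Big(\frac{D_t}{c_0\la\rho}\Big)\Pi_\rho(\la A^\circ,q^\circ)=\la\rho\sum_p\mathfrak k_p\Big(\frac{D_t}{\la\rho},\frac D\rho\Big)\cN_p,\qquad0<\rho\leq\la/2.$$
The symbols $\mathfrak k_p$ depend on $\rho/\la$ and stay in a bounded subset of $C_c^\infty(\R^{1+n})^{n+1}$. When $\rho=\la/2$, pairs with $|e_1-e_2|\geq1/4$ suffice.
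\end{lemma}

\begin{proof}
Put $h:=\rho/\la$ and take real profiles. The function $\cN$ is a convolution. For $\xi\neq0$, Plancherel's formula in $x$ and integration in $t$ give
$$\widehat\cN(\la\rho\tau,\rho\xi)=(\la\rho)^{-1}\mathfrak m(\tau,\xi,h)\cdot(\la\widehat{\one A},\widehat{\one q})(\la\rho\tau,\rho\xi),$$
where
$$\mathfrak m(\tau,\xi,h):=\frac\pi{|\xi|}\int_{2k\cdot\xi=-\tau}\psi_1(k-h\xi/2)\,\psi_2(k+h\xi/2)\,(2k,-1)\,dS(k).$$
This symbol is smooth for $\xi\neq0$. Since $2k\cdot\xi+\tau=0$ in the integral, we may replace $(\one A,\one q)$ by $(A^\circ,q^\circ)$.

Fix $1/2\leq|\xi|\leq2$ and $0\leq h\leq1/2$, and let $r:=(1-h^2|\xi|^2/4)^{1/2}$. For a unit vector $\omega\perp\xi$, take $e_1:=r\omega-h\xi/2$ and $e_2:=r\omega+h\xi/2$. Let $\psi_j:=\psi_*(\cdot-e_j)$, where $\psi_*\neq0$ is real, radial and supported in the ball of radius $\eta$. Then $\mathfrak m(0,\xi,h)$ is a positive multiple of $(2r\omega,-1)$.

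Let $\pm\omega$ run over an orthonormal basis of $\xi^\perp$. The resulting vectors, together with $(\xi,0)$, span $\R^{n+1}$. So the linear system formed by the corresponding $\widehat{\cN}$ and by $\xi\cdot\widehat{A^\circ}=0$ has a smooth left inverse near $(0,\xi,h)$. A finite partition of unity near the compact set of all such points $(0,\xi,h)$ gives $c_0$ and the $\mathfrak k_p$. For the last claim we cover only the points with $h=1/2$, where $|e_1-e_2|=|\xi|/2\geq1/4$.
\end{proof}

The high time frequencies are controlled by the a priori bound:
\begin{equation}\label{tail}
\norm{(1-\theta(D_t/\sigma))\Pi_\rho A^\circ}_{L^\infty}\leq C\sigma^{-m-1},\qquad
\norm{(1-\theta(D_t/\sigma))\Pi_\rho q^\circ}_{L^\infty}\leq C\sigma^{-m}.
\end{equation}
The kernels of the multipliers in Lemma \ref{linv} are bounded in $L^1$. If $\rho\geq\la^{-\delta/4}$, their mass outside $\{|t|\leq1/\ell,\ |x|\leq\la^{\delta/2}/2\}$ is negligible. Thus \eqref{N1} and \eqref{tail} yield the next statement.

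\begin{Prop}\label{pblock}
Let $\la^{-\delta/4}\leq\rho\leq\la/2$. On $[3/\ell,T-3/\ell]\times B_0$ we have
\begin{equation}\label{block}
\la|\Pi_\rho A^\circ|+|\Pi_\rho q^\circ|\lessapprox\rho\la^{9/2}\eps+\rho(\la^{-1}+a)(\la a+b)+(\la\rho)^{-m}.
\end{equation}
\end{Prop}

The remaining low frequencies will be absorbed. Since $\Omega$ is bounded, $|\widehat{\one V}(\xi)|\leq C\norm V_*$ for $|\xi|\leq2$. Hence, at each time and for $\rho\leq1$,
\begin{equation}\label{vlow}
|S_\rho A^\circ|\leq C\rho\norm{A}_*,\qquad|S_\rho(\one q)|\leq C\rho\norm{q}_*,\qquad|S_\rho\pd_t^k\phi|\leq C\norm{\pd_t^kA}_*\quad(k=0,1).
\end{equation}

\section{Proof of the stability estimate \eqref{glob}}\label{s5}

\subsection{Continuity of the inverse map}

\begin{lemma}\label{lqual}
If $\eps\to0$ along a sequence of pairs satisfying the hypotheses of Theorem \ref{t1}, then $a+b\to0$.
\end{lemma}

\begin{proof}
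By the Arzel\`a--Ascoli theorem, we may assume that the potentials converge uniformly. The limits obey \eqref{gauge}, and we must show that they coincide in $Q$.

Fix $s\in(0,T)$, $y\in\R^n$ and a real profile $\psi_1=\psi_2=\psi$. Multiply the extensions of $A_j$ by a function $\varkappa\in C_c^\infty(\R^n;[0,1])$ equal to $1$ near $\overline\Omega$. Section \ref{s3} applies to these extensions, with constants depending on $\varkappa$. From \eqref{id} and Lemmas \ref{lbeam} and \ref{lexact},
$$\Big|\int_\R\chi^2\int_\Omega e^{i(\Phi_1-\Phi_2)}A\cdot\re(\overline{f_\psi}Df_\psi)\,dx\,dt\Big|\lessapprox\la^{7/2}\eps+\la^{-1}.$$
Passing to the limit with $\la$ fixed, we see that the limit potentials satisfy this bound with $\eps=0$.

Now set $t=s+r/\la$ and let $\la\to\infty$. Large values of $|r|$ contribute negligibly, by \eqref{cone}. For $r\neq0$, the large time asymptotics of the free flow show that $\la^{-1}\re(\overline{f_\psi}Df_\psi)$ converges in $L^1_x$ to $|2r|^{-n}\xi\psi(\xi)^2$, where $\xi=(x-y)/2r$. Therefore
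$$\int\psi(\xi)^2\int_\R2\xi\cdot(\one A)(s,y+2r\xi)\exp\Big(-i\int_0^r2\xi\cdot(\varkappa A)(s,y+2r'\xi)\,dr'\Big)dr\,d\xi=0.$$
Let $\varkappa$ decrease to the indicator function of $\overline\Omega$. The integrand becomes a derivative in $r$. Since $\psi$ and $y$ are arbitrary,
$$I_\omega(x):=\int_\R\omega\cdot(\one A)(s,x+r\omega)\,dr\in2\pi\mathbb Z$$
for almost every unit vector $\omega$ and almost every $x\in\omega^\perp$.

By the Fourier slice theorem, $\int\norm{I_\omega}^2_{\dot H^{1/2}}d\omega\leq C\norm{\one A(s)}^2$. For almost every $\omega$ we deduce
$$\norm{I_\omega(\cdot+h)-I_\omega}_{L^1}\leq\norm{I_\omega(\cdot+h)-I_\omega}_{L^2}^2=o(|h|).$$
So $I_\omega$ is constant, and it vanishes because it has compact support. This means that $A^\circ(s)=0$, and Lemma \ref{lgauge} gives $A=0$ in $Q$.

Thus $a\to0$ along the sequence, and $\pd_t\phi\to0$ uniformly by interpolation. Pass to the limit in \eqref{block} and then let $\la\to\infty$. We find $\Pi_\rho(\one q)=0$ in $(0,T)\times B_0$ for every $\rho$. Hence $q=0$ in $Q$.
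\end{proof}

\subsection{Completion of the proof}
We may assume $a+b>0$. Define $\mu$ by
$$\mu^{-1}:=\max\big(a^{1/(m+1)},\ b^{1/m},\ \eps^{1/(m+\kappa)}\big).$$
We shall prove that $a<\mu^{-m-1}$ and $b<\mu^{-m}$ whenever $\mu$ exceeds a fixed constant. The maximum is then attained by its third entry, which gives \eqref{glob}. By Lemma \ref{lqual}, this covers all small $\eps$. For the other values of $\eps$, \eqref{glob} follows from the a priori bound.

By interpolation,
\begin{equation}\label{GN}
\norm{A}_{W^{1,\infty}}\leq Ca^{m/(m+1)}\leq C\mu^{-m},\qquad\norm{q}_{W^{1,\infty}}\leq C\mu^{1-m}.
\end{equation}
We use two elementary inequalities, valid for $2\leq p<\infty$, $\rho\geq1$ and any $\alpha>0$:
\begin{align}
\norm{(1-S_\rho)(\one V)}_{L^p(\R^n)}&\leq\alpha\norm{V}_{L^p(\Omega)}+C_\alpha\rho^{-1}\norm{V}_{W^{1,p}(\Omega)},\label{el1}\\
\norm{V}_{L^\infty(\Omega)}&\leq C\rho^{n/p}\norm{V}_{L^p(\Omega)}+C\rho^{-1}\norm{V}_{W^{1,\infty}(\Omega)}.\label{el2}
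\end{align}
For \eqref{el1}, one estimates the translates of $\one V$. The integral of $|V|^p$ over a boundary layer of width $h$ is at most $Ch\norm V_{L^p}^{p-1}\norm V_{W^{1,p}}$, and Young's inequality applies. For \eqref{el2}, one averages over $\Omega\cap B(x,1/\rho)$.

Fix $\gamma\in(0,1/4)$ with $11\gamma\leq\kappa-11/2$. Take $\la:=\mu^{1+2\gamma}$, so that $a\leq1/\la$. Choose dyadic numbers $\rho\in[\mu^{1+\gamma},2\mu^{1+\gamma})$ and $\rho_*\in[\la^{-\delta/4},2\la^{-\delta/4})$. Then $\rho\la^{9/2}\eps\leq2\mu^{-m-\gamma}$. For $\delta$ small, summing \eqref{block} gives
\begin{equation}\label{sum}
\la|(S_\rho-S_{\rho_*})A^\circ|+|(S_\rho-S_{\rho_*})q^\circ|\leq C\mu^{-\gamma/2}(\mu^{-m}+\la a)
\end{equation}
on $[3/\ell,T-3/\ell]\times B_0$.

Let $s$ be in this time interval. Combine \eqref{sum} with Lemma \ref{lgauge}, \eqref{vlow}, \eqref{GN}, \eqref{el1} and the $L^p$ boundedness of $\mathbb P$. We obtain
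$$\norm{A(s)}_{L^p(\Omega)}\leq C\mu^{-m-1-\gamma/2}+(C\rho_*+\tfrac12)\norm{A(s)}_{L^p(\Omega)}.$$
The last term is absorbed for large $\mu$. Apply \eqref{el2} with $p\geq8n/\gamma$. Since $\ell\geq\mu^{1+\gamma}$, the remaining times are covered by \eqref{GN}. This gives
$$a\leq C\mu^{-m-1-\gamma/4}.$$

Now repeat the argument with $\gamma/8$ in place of $\gamma$. The bound just proved gives $\la a\leq C\mu^{-m}$ and, by \eqref{GN}, $|\pd_t\phi|\leq C\mu^{-m-\gamma/8}$. So \eqref{sum} yields $|(S_\rho-S_{\rho_*})(\one q)|\leq C\mu^{-m-\gamma/16}$. The same use of \eqref{vlow} and \eqref{GN}--\eqref{el2} gives $b\leq C\mu^{-m-\gamma/32}$. This proves Theorem \ref{t1}.

\section{Proof of the stability estimate \eqref{loc}}\label{s6}

Put $\iota:=1$ if $m\leq2$ and $\iota:=2$ if $m\geq3$. The next proposition gains half a power of $\la$ over \eqref{N1}. Its first term carries no factor $\la^{c\delta}$.

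\begin{Prop}\label{pres}
For each compact $K\subset Q$ there is $\eta>0$ with the following property. Let $\psi_j$ be supported within distance $\eta$ of unit vectors $e_j$ with $|e_1-e_2|\geq1/4$. Then, on $K$,
$$|\cN|\leq C\la^3\eps+C\la^{c\delta-2}R_\la,\qquad R_\la:=a+(a+\la^{-\iota})(\la a+b).$$
\end{Prop}

Let $d$ be the distance from $\pd\Omega$ to the spatial projection of $K$. Set $L:=\operatorname{diam}\Omega$ and $\eta:=d/(2048L)$, and let $(s,y)\in K$. For the piece of index $k$ we use the operator
$$E:=(i\pd_t-|k|^2)/(\la\ell).$$
If $P_j^\sharp v=0$, then $\la\ell Ev=\big(2k\cdot(\ell X+A_j^\sharp)+(\ell X+A_j^\sharp)^2-q_j^\sharp\big)v$. By induction,
\begin{equation}\label{poly}
E^Nv=p_N(X)v,\qquad p_N\ \mbox{a polynomial with tame coefficients}.
\end{equation}

\subsection{A solution that leaves the domain}

\begin{lemma}\label{lpulse}
There is a solution $u_1$ of \eqref{ibvp} for $(A_1,q_1)$ whose input $g$ vanishes for $|t-s|\geq4/\ell$, and such that
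$$\norm g_{\cH(\Sigma)}\leq C\la^4,\qquad\int_0^T\norm{u_1-\chi v_1}_{H^1_\la(\Omega)}dt+\sup_{t\geq s+4/\ell}\norm{u_1}_{H^1_\la(\Omega)}\lessapprox\la^{-2-\iota}.$$
\end{lemma}

\begin{proof}
For $m\geq2$ this is Lemma \ref{lexact}. For $m=1$ we add a corrector.

Let $\mathcal R$ be obtained from $P_1-P_1^\sharp$ by mollifying its coefficients in $t$ at scale $1/(\la\ell)$. Put $F^k:=\chi\mathcal Rv_1^k$ and $F:=\sum_kF^k$. By \eqref{moll}, \eqref{poly} and Lemma \ref{lbeam},
$$\norm{P_1(\chi v_1)-F}_{L^2(\Omega)}\lessapprox\la^{-2},\qquad\norm{E^NF^k}\leq C_N\la\ell^{-2}.$$
Let $\Psi:=\psi_0(D/\la)$, where the profile $\psi_0$ equals $1$ for $1/4\leq|\xi|\leq2$.

Let $h_1$ solve $P_1^\sharp h_1=\Psi F$ in $\R^{1+n}$ and vanish for $t\leq s-2/\ell$. By Lemma \ref{lbeam} a) and the equation, $\norm{\pd_t^jh_1}_{H^2_\la}\lessapprox\la^{2j-2}$ for $j\leq3$ and $t\leq s+4/\ell$. Each $\Psi F(r)$ is a superposition of focused states with profile $\psi_0$, with foci in a fixed ball and with total weight polynomial in $\la$. By Duhamel's formula and Lemma \ref{lbeam} b), $h_1$ and its derivatives are thus negligible in $\Omega$ for $3/\ell\leq t-s\leq4/\ell$.

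On the support of $1-\psi_0(\xi/\la)$ we have $||k|^2-|\xi|^2|\geq(\la^2+|\xi|^2)/C$. Fix an integer $N_0\geq1/\delta$ and set
$$h_2:=\sum_k\sum_{0\leq N<N_0}(-\la\ell E)^N(|k|^2+\Delta)^{-N-1}(1-\Psi)F^k.$$
Then $\norm{\pd_t^jh_2}_{H^2_\la}\lessapprox\la^{2j-3}$ for $j\leq3$. Since $i\pd_t+\Delta=\la\ell E+|k|^2+\Delta$, the sum telescopes under this operator. Hence $\norm{P_1h_2-(1-\Psi)F}\lessapprox\la^{-2}$.

Take $\tilde v:=\chi v_1-\tilde\chi h_1-h_2$, where the cut-off $\tilde\chi$ falls from $1$ to $0$ on $[s+3/\ell,s+4/\ell]$. The preceding bounds give $\norm{P_1\tilde v}_{L^2(\Omega)}\lessapprox\la^{-2}$. Differentiating each term and using \eqref{moll} gives $\norm{\pd_tP_1\tilde v}_{L^2(\Omega)}\lessapprox1$. By \eqref{corr}, $\tilde v$ becomes an exact solution after a correction of size $\lessapprox\la^{-3}$. Finally, $\tilde\chi h_1+h_2$ has norm $\lessapprox\la^{-3}$ in $L^1(0,T;H^1_\la)$, and its trace has norm $\lessapprox\la^{5/2}$ in $\cH(\Sigma)$.
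\end{proof}

\subsection{A solution that stays in the domain}
Let $\varrho\in C_c^\infty(B(y,d))$ equal $1$ on $B(y,d/2)$, and let $\zeta$ solve
$$P_2\zeta=0\ \mbox{in}\ Q,\qquad\zeta|_\Sigma=0,\qquad\zeta(s)=\varrho v_2(s).$$
We have $f_\psi=\la^{-1}D\cdot f_{\xi\psi/|\xi|^2}$, so $\norm{\zeta(s)}_{H^{-1}(\Omega)}\leq C/\la$. The bounds on the propagator give
\begin{equation}\label{zeta}
\norm{\zeta(t)}_{H^1_\la(\Omega)}+\la\norm{\zeta(t)}_{H^{-1}(\Omega)}\leq C,\qquad0\leq t\leq T.
\end{equation}
We have no description of $\zeta$ after it reaches $\pd\Omega$. We only show that its reflections never catch up with $v_1$.

\begin{lemma}\label{lstay}
We have $\big|\int_0^T\fb_t(\chi v_1,\zeta)\,dt-\cN(s,y)\big|\lessapprox\la^{-2}R_\la$.
\end{lemma}

\begin{proof}
Translate $(s,y)$ to the origin. Since $\nabla\cdot A=0$, an integration by parts gives
\begin{equation}\label{ibp}
\fb_t(v,z)=\int_\Omega\big(2A\cdot Dv+(A\cdot(A_1+A_2)-q)v\big)\overline z\,dx,\qquad z\in H_0^1(\Omega).
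\end{equation}
Let $\zeta^\sharp$ be defined like $\zeta$, with $P_2^\sharp$ in place of $P_2$. By \eqref{moll} and \eqref{zeta}, $\norm{\zeta-\zeta^\sharp}\lessapprox\la^{-m-1}$ for $|t|\leq2/\ell$. In view of \eqref{ibp}, we may replace $\zeta$ by $\zeta^\sharp$. Write $\zeta^\sharp=\sum_k\zeta^k$, where $\zeta^k(0)=\varrho v_2^k(0)$. We treat $t\geq0$, the case $t\leq0$ being symmetric.

\smallskip
\noindent 1) \emph{Before reflection.} Let $t_0:=d/(8\la)$. For $t\leq t_0$, Lemma \ref{lbeam} b) shows that $v_2^k$ and its derivatives are negligible outside $B(0,d/2)$. Hence $\zeta^k-\varrho v_2^k$ is negligible, and we may replace $\zeta^\sharp$ by $v_2$ for these times. The sets \eqref{cone} for $j=1$ and $j=2$ are disjoint. So, up to a negligible multiple of $\la a+b$, the times $\ell^{-2}\leq t\leq t_0$ do not contribute to the integral, and the times $t\geq\ell^{-2}$ do not contribute to $\cN$. By \eqref{bn}, the times $t\leq\ell^{-2}$ produce an error $\lessapprox\la^{-2}R_\la$.

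It remains to discard $t_0\leq t\leq2/\ell$. There $v_1$ is negligible where $e_1\cdot x<2\la(1-2\eta)t$, and this includes all of $\Omega$ if $t\geq L/\la$. Put
$$\sigma(t,x):=e_1\cdot x-2\la(1+2\eta)t,\qquad I:=[t_0,L/\la].$$
For $t\in I$, $v_1$ and $\nabla v_1$ are negligible where $\sigma<-8\eta L=-d/256$. By \eqref{ibp}, it suffices to prove that
\begin{equation}\label{claim}
\mathcal M(\beta):=\sup_{t\in I}\norm{\zeta^k(t)}_{L^2(\Omega\cap\{\sigma>\beta\})}\ \mbox{is negligible for each}\ \beta>-d/128,
\end{equation}
uniformly in $k$. At $t=t_0$ the norm in \eqref{claim} is negligible, by \eqref{cone} and $e_1\cdot e_2\leq1-1/32$.

\smallskip
\noindent 2) \emph{Localization in energy.} The coefficients are smooth and $\zeta^k(0)\in C_c^\infty(\Omega)$. So $\zeta^k$ is smooth in $t$ with values in $H^2\cap H_0^1$. Put $\zeta_N:=E^N\zeta^k$ and $F_N:=P_2^\sharp\zeta_N$. By Leibniz's rule,
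$$\norm{F_N}\leq C_N(\la\ell)^{-1}\sum_{j<N}\norm{\zeta_j}_{H^1}.$$
We also have $-(\Delta_{A_2^\sharp}+q_2^\sharp)\zeta_j=|k|^2\zeta_j+\la\ell\zeta_{j+1}-F_j$. Pairing this with $\zeta_j$ gives, by induction, $\norm{\zeta_j}_{H^1}\leq C_j\la\sum_{l\leq j+1}\norm{\zeta_l}$. Thus $\norm{F_N}\leq C_N\sum_{j\leq N}\norm{\zeta_j}$. The initial values $\zeta_N(0)$ are bounded by \eqref{poly}. Gronwall's lemma now gives $\norm{\zeta_N(t)}\leq C_N$ for $t\in I$.

\smallskip
\noindent 3) \emph{Maximal velocity.} Assume that $\mathcal M(\beta)=O(\la^{-r})$ for all $\beta>-d/128$. This is true for $r=0$. We show that it then holds with $r+\delta/4$ in place of $r$, which proves \eqref{claim}.

On a subinterval of $I$ of length $1/(\la\ell)$, the function $\sigma$ varies by $O(1/\ell)$. Apply the Landau--Kolmogorov inequality to $t\mapsto e^{i|k|^2t}\zeta_0(t)$ on such intervals, using step 2 with $N$ large. It gives $\norm{\zeta_1}_{L^2(\Omega\cap\{\sigma>\beta\})}=O(\la^{-r+\delta/2})$ for all $\beta>-d/128$.

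Fix $\beta>-d/128$ and a real $G\in C_c^\infty(-d/128,\beta)$ with $\int G^2=1$. Let $H(\sigma):=\int_{-\infty}^\sigma G^2$. We regard $G$ and $H$ as functions of $(t,x)$ through $\sigma$. Recall that $|k|\leq\la(1+2\eta)$. The continuity equation and the Dirichlet condition give
\begin{align*}
\frac d{dt}\int_\Omega H|\zeta_0|^2&=-2\la(1+2\eta)\norm{G\zeta_0}^2+2\re\int_\Omega G^2\,\overline{\zeta_0}\;e_1\cdot(D+A_2^\sharp)\zeta_0\\
&\leq|k|^{-1}\big(\norm{G(D+A_2^\sharp)\zeta_0}^2-|k|^2\norm{G\zeta_0}^2\big)\\
&=|k|^{-1}\Big(\la\ell\re\int_\Omega G^2\zeta_1\overline{\zeta_0}+\int_\Omega\big(q_2^\sharp G^2+\tfrac12\Delta(G^2)\big)|\zeta_0|^2\Big).
\end{align*}
The last expression is at most $C\ell\la^{-2r+\delta/2}$. Integrate from $t_0$, where $\int H|\zeta_0|^2$ is negligible. Since $|I|\leq L/\la$, we get $\mathcal M(\beta)^2\leq C\la^{-2r-\delta/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pres}]
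Use \eqref{id} with $u_1$ from Lemma \ref{lpulse} and $u_2=\zeta$. Fix an interval $J=(T_1,T)$, with $T_1$ larger than all times occurring in $K$. On $J$ we have $g=0$, so $\pd_\nu w=(\Lambda_1-\Lambda_2)g$ there. Also $P_2w=(P_2-P_1)u_1$. By \eqref{obs}, there is $t_1\in J$ with
$$\norm{w(t_1)}_{H^1(\Omega)}\leq C\la^4\eps+C\la^{c\delta-2-\iota}(\la a+b).$$
The boundary term in \eqref{id} vanishes because $\zeta|_\Sigma=0$. So \eqref{zeta} gives
$$\Big|\int_0^{t_1}\fb_t(u_1,\zeta)\,dt\Big|\leq C\la^{-1}\norm{w(t_1)}_{H^1(\Omega)}.$$
By Lemma \ref{lpulse} and \eqref{zeta}, replacing $u_1$ by $\chi v_1$ produces an error $\lessapprox\la^{-2-\iota}(\la a+b)$. Lemma \ref{lstay} concludes the proof.
\end{proof}

\subsection{Completion of the proof}
Put $\vartheta:=1/(m+5)$ and $\mu:=\eps^{-\vartheta}$. We may assume that $\eps>0$ is small. Since $\frac{m+1}{2m+11}<\frac12-2\vartheta$, Theorem \ref{t1} with $\kappa$ close to $11/2$ gives
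\begin{equation}\label{apr}
\mu a+b\leq C\mu^{-m+1/2-2\vartheta}.
\end{equation}
Choose a compact interval $J\subset(0,T)$ of positive length with $K\subset J\times\Omega$. We estimate
$$U_\rho:=\mu|\Pi_\rho A^\circ|+|\Pi_\rho q^\circ|$$
in four ranges of $\rho$, with $\delta$ small in terms of $m$ and $n$. Let $\rho_0$ be a dyadic number comparable to $\mu^{1/2+\vartheta}$. Let $\rho_*$ be the smallest dyadic number with $\rho_*\geq\mu^{-\delta/4}$.

\smallskip
a) \emph{$\rho_*<\rho\leq\mu^{1/4}$.} Use \eqref{block} with $\la=\mu^{21/20}$, so that $a\leq C/\la$. By \eqref{apr}, its three terms are $\lessapprox\mu^{-m-1/40}$, $\mu^{-m-1/4}$ and $\mu^{-m-1/20}$.

b) \emph{$\mu^{1/4}<\rho\leq\rho_0$.} Use \eqref{block} with $\la=\mu^{1-\vartheta/3}$ and multiply it by $\mu/\la$. The three terms are then $O(\mu^{-m-\vartheta/6})$, $O(\mu^{-m-\vartheta/3})$ and $O(\mu^{-m-1/8})$. Together with a), this gives
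\begin{equation}\label{low}
\sum_{\rho_*<\rho\leq\rho_0}U_\rho\leq C\mu^{-m}\quad\mbox{on}\ J\times B_0.
\end{equation}

c) \emph{$\rho_0<\rho\leq\mu$.} Take $\la=2\rho$. Apply Proposition \ref{pres} on a compact neighborhood of $K$, then Lemma \ref{linv} and \eqref{tail}. On $K$ we obtain
$$U_\rho\leq C\mu\rho^4\eps+C\mu\rho^{c\delta-1}R_{2\rho}+C\mu\rho^{-2m-2}+C\rho^{-2m}.$$
By \eqref{apr} we have $a\leq C\rho^{-\iota}$ and
$$\mu\rho^{-1}R_{2\rho}\leq C\mu^{-m}\big(\mu^{-3\vartheta}+\mu^{3/2-2\vartheta-(\iota+1)(1/2+\vartheta)}\big).$$
The last exponent is $-5\vartheta$ if $m\geq3$, and it is $1/2-4\vartheta\leq-1/14$ if $m\leq2$. So the sum of the $U_\rho$ over this range is at most $C\mu^5\eps+C\mu^{-m}\leq C\mu^{-m}$.

d) \emph{$\rho>\mu$.} The kernels of $\Pi_\rho$, $\Pi_\rho\mathbb P$ and $\Pi_\rho\Delta^{-1}\nabla$ decay rapidly at scale $1/\rho$, and all their moments vanish. Since $K$ stays away from $\Sigma$, the a priori bound gives $U_\rho\leq C\rho^{-m}$ on $K$.

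\smallskip
We have proved that $\mu|(1-S_{\rho_*})A^\circ|+|(1-S_{\rho_*})q^\circ|\leq C\mu^{-m}$ on $K$. It remains to bound the lowest frequencies and $\phi$.

By Lemma \ref{lgauge}, \eqref{low}, \eqref{vlow} and \eqref{apr}, we have $\norm{A(t)}_*\leq C\mu^{-m-1}+C\rho_*\norm{A(t)}_*$ for $t\in J$. Absorb the last term, and interpolate in $t$ with the bound on $\pd_t^{m+1}A$. This gives
$$\mu\norm{A(t)}_*+\norm{\pd_tA(t)}_*\leq C\mu^{-m},\qquad t\in J.$$
For $k=0,1$, the $L^2(B_0)$ norms of $\pd_t^k\phi$ and of all the $S_\rho\pd_t^k\phi$ are at most $C\norm{\pd_t^kA}_*$, by \eqref{vlow} and Plancherel's formula. Cutting off test functions outside $B_0$, and using \eqref{low}, \eqref{vlow} and \eqref{apr} again, we find
$$\norm{q(t)}_*\leq C\norm{S_{\rho_0}(\one q)(t)}_{L^2(B_0)}+Cb/\rho_0\leq C\mu^{-m}+C\rho_*\norm{q(t)}_*.$$
Hence $\norm{q(t)}_*\leq C\mu^{-m}$ on $J$. Now \eqref{vlow} gives $\mu|S_{\rho_*}A^\circ|+|S_{\rho_*}q^\circ|\leq C\mu^{-m}$ for these times.

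Finally, $\phi(t)$ and $\pd_t\phi(t)$ are harmonic in $\Omega$, by \eqref{gauge}. Their $L^2$ bounds therefore imply $\mu|\nabla\phi|+|\pd_t\phi|\leq C\mu^{-m}$ on $K$. Since $A=A^\circ+\nabla\phi$ and $q=q^\circ-\pd_t\phi$ in $Q$, we get $\mu|A|+|q|\leq C\mu^{-m}$ on $K$. This is \eqref{loc}.

\section{Optimality of the exponents}\label{s7}

We prove Theorem \ref{t3}, with notation independent of Sections \ref{s3}--\ref{s6}. Let $B_r$ be the ball of radius $r$ centered at the origin, so that $\Omega=B_1$.

\subsection{The potentials}
Fix $\gamma\in(0,1/10)$ with $9\gamma\leq5-\kappa$, and an integer $N$ with $2N\gamma\geq m+8$. Choose real nonzero functions $h\in C_c^\infty(\R)$ and $W_0\in C_c^\infty(B_1)$, with $\int h=0$ and $W_0$ radial. Put $W:=\Delta^NW_0$, $\sigma:=\mu^{1-3\gamma}$ and
$$p(t,x):=\mu^{-m}h(\sigma(t-T/2))W(\mu x),$$
$$A_\pm:=\pm p\,(-x_2,x_1,0,\dots,0),\qquad q_\pm:=\pm p+|A_+|^2.$$
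After multiplying $h$ by a small constant, both pairs belong to $\cP_m(M)$. They satisfy \eqref{gauge} and the lower bounds of Theorem \ref{t3}, and they are supported in $K$ for large $\mu$. The corresponding operators are
$$i\pd_t+\Delta\pm V,\qquad V:=p\,\big(1+2i(x_1\pd_2-x_2\pd_1)\big).$$

Let $G_\pm$ be their inverses with zero initial and boundary values, and let $G_0$ be that of $i\pd_t+\Delta$. Let $\norm g_{\cH(\Sigma)}=1$, and let $u$ solve \eqref{ibvp} with zero potentials. From $G_\pm=G_0\mp G_\pm VG_0$ we get
\begin{gather}
(\Lambda_{A_+,q_+}-\Lambda_{A_-,q_-})g=-2\pd_\nu G_0Vu+\pd_\nu(G_+-G_-)VG_0Vu,\label{born}\\
G_+-G_-=-(G_++G_-)VG_0.\label{born2}
\end{gather}
It suffices to show that both terms in \eqref{born} are $O(\mu^{-m-5+9\gamma})$ in $L^2(\Sigma)$.

\subsection{The free solution}
For $\tau\in\R$, put $z:=\tau+i$ and $\la:=|z|^{1/2}$. Let $\mathcal K_\tau Y$ be the solution of $(\Delta+z)v=0$ in $\Omega$ with boundary value $Y$. Extend $g$ boundedly to a compactly supported element of $H^{9/4}(\R;L^2(\pd\Omega))$ that vanishes for $t<0$. The Laplace transform gives
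$$g=\int e^{-izt}\hat g(\tau)\,d\tau,\qquad u=\int e^{-izt}\mathcal K_\tau\hat g(\tau)\,d\tau,\qquad\int\la^9\norm{\hat g(\tau)}^2d\tau\leq C.$$

The Dirichlet eigenvalues associated with spherical harmonics of degree $l$ are the numbers $j_{l,k}^2$, where $j_{l,k}$ are the positive zeros of the Bessel function $J_{l+n/2-1}$. For fixed $l$, these zeros are at least $1$ apart. By Rellich's identity, the normal derivative of a normalized eigenfunction has norm $\sqrt2\,j_{l,k}$. So, for $Y$ of degree $l$ and norm one,
\begin{equation}\label{pois}
\norm{\mathcal K_\tau Y}^2=\sum_k\frac{2j_{l,k}^2}{|z-j_{l,k}^2|^2}\leq\frac{C\la^2}{d_l(\tau)^2},\qquad d_l(\tau):=\min\big(\la,\min_k|z-j_{l,k}^2|\big)\geq1.
\end{equation}
Indeed, the terms with $|j_{l,k}-\sqrt{\max(\tau,0)}|\geq1$ have a bounded sum, and there are at most two other terms.

Every solution of $(\Delta+z)v=0$ in $\Omega$ satisfies
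\begin{equation}\label{int}
\norm{\pd^\alpha v}_{L^2(B_{1/2})}+\mu^{1/2}\norm{\pd^\alpha v}_{L^2(B_{1/\mu})}\leq C_\alpha\la^{|\alpha|}\norm{v}_{L^2(\Omega)}.
\end{equation}
The first bound is interior elliptic regularity. For the second, let $U\in C_c^\infty(B_{1/2})$. Take the Fourier transform in $(x_2,\dots,x_n)$ and use the one-dimensional Green function, whose derivative is bounded by $1/2$. This gives
$$\sup_{x_1}\norm{\pd_1U(x_1,\cdot)}_{L^2(\R^{n-1})}\leq C\norm{(\Delta+z)U},$$
and likewise in the other directions. Applying this to cut-offs of the derivatives of $v$ proves the bound for $\alpha\neq0$. The case $\alpha=0$ follows from $v=-\Delta v/z$.

\subsection{The linear term}
Let $g'\in C_c^\infty(\Sigma)$ have norm one in $L^2(\Sigma)$, and write $g'=\int e^{iz't}\hat g'(\tau')\,d\tau'$ with $z'=\tau'+i$ and $\la'=|z'|^{1/2}$. The function $u':=\int e^{iz't}\mathcal K_{\tau'}\hat g'(\tau')\,d\tau'$ solves $(-i\pd_t+\Delta)u'=0$ and vanishes at $t=T$. The operator $V$ preserves the degree of spherical harmonics. Denoting by $\hat g_l$ the component of degree $l$, we get
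$$\int_\Sigma(\pd_\nu G_0Vu)\,g'=\int_Q(Vu)\,u'=\sum_l\iint\tilde h(\tau-\tau')\beta_l(\tau,\tau')\,d\tau\,d\tau',$$
where $\tilde h(\tau):=\int e^{-i\tau t}h(\sigma(t-T/2))\,dt$ and
$$\beta_l:=\mu^{-m}\int_\Omega W(\mu x)\,\big[(1+2i(x_1\pd_2-x_2\pd_1))\mathcal K_\tau\hat g_l(\tau)\big]\;\mathcal K_{\tau'}\hat g_l'(\tau')\,dx.$$
Since $\int h=0$, we have $|\tilde h(\tau)|\leq C_k\sigma^{-2}|\tau|(1+|\tau|/\sigma)^{-k}$ for all $k$. By \eqref{pois} and \eqref{int}, we have $|\beta_l|\leq b_l\norm{\hat g_l(\tau)}\norm{\hat g'_l(\tau')}$ with
$$b_l:=C\min\Big(\mu^{-m-1}\Big(1+\frac\la\mu\Big)\frac{\la\la'}{d_l(\tau)d_l(\tau')},\ \mu^{-2N}(\la+\la')^{2N+3}\Big).$$
The second entry comes from $W=\Delta^NW_0$ and integration by parts. We must bound the operator on $L^2(\R)$ with kernel $\la^{-9/2}|\tilde h(\tau-\tau')|\,b_l(\tau,\tau')$, uniformly in $l$. We split the kernel into three parts.

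\smallskip
a) \emph{$|\tau-\tau'|\geq\mu^{1-2\gamma}$.} Since $\la'\leq\la+|\tau-\tau'|^{1/2}$, the decay of $\tilde h$ shows that this part has norm $O(\mu^{-k})$ for all $k$.

b) \emph{$|\tau-\tau'|<\mu^{1-2\gamma}$ and $\la\leq\mu^{1-\gamma}$.} Here $b_l\leq C\mu^{3-2N\gamma}\leq C\mu^{-m-5}$, and $\norm{\tilde h}_{L^1}\leq C$.

c) \emph{$|\tau-\tau'|<\mu^{1-2\gamma}$ and $\la>\mu^{1-\gamma}$.} The eigenvalues $j_{l,k}^2$ near $\tau$ are at least $\la/2$ apart, which is much larger than $|\tau-\tau'|$. If $d_l(\tau)$ and $d_l(\tau')$ are both smaller than $|\tau-\tau'|$, they are therefore attained at the same eigenvalue. In all cases,
$$|\tau-\tau'|\leq d_l(\tau)+d_l(\tau').$$
So the kernel is at most $C\mu^{-m-11/2+9\gamma}\big(d_l(\tau)^{-1}+d_l(\tau')^{-1}\big)$. Cut $\R$ into intervals of length $\mu^{1-2\gamma}$. The kernel couples only equal or adjacent intervals, and $\int d_l^{-2}\leq C$ on each interval involved. Each block thus has Hilbert--Schmidt norm $O(\mu^{-m-5+9\gamma})$.

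\smallskip
This proves the required bound on the first term of \eqref{born}.

\subsection{The remainder}
Let $|F|_k:=\norm F_{L^1(0,T;H^k_\mu(\Omega))}$, where each derivative is weighted by $\mu^{-1}$. For $F$ supported in $\supp p$,
\begin{equation}\label{rem}
\norm{\pd_\nu G_\pm F}_{L^2(\Sigma)}\leq C\mu|F|_1,\qquad|VG_0F|_k\leq C\mu^{-m}\sigma^{-1}|F|_{k+1}.
\end{equation}
For the first bound, note that $G_\pm F$ solves the free equation near $\Sigma$. Rellich's identity, with a multiplier supported there, bounds its normal derivative by $\sup_t\norm{G_\pm F}_{H^1}\leq C\mu|F|_1$. The second bound holds because the free Dirichlet flow commutes with $1-\mu^{-2}\Delta$, and $p$ is supported in a time interval of length $C/\sigma$.

Split $u=u^++u^-$ according to whether $\la>\mu$ or $\la\leq\mu$. By Plancherel's formula, \eqref{pois} and \eqref{int},
$$\norm{u^+}_{L^2(0,T;H^3_\mu(B_{1/\mu}))}\leq C\mu^{-1/2}\sup_{\la>\mu}(\la/\mu)^3\la^{-7/2}\leq C\mu^{-4}.$$
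Hence $|Vu^+|_2\leq C\mu^{-m-4}\sigma^{-1/2}$. By \eqref{rem}, the contribution of $u^+$ to the last term of \eqref{born} is at most $C\mu^{-2m-3}\sigma^{-3/2}$.

Next, $\int\la^3\norm{\hat g}\,d\tau\leq C$ by the Cauchy--Schwarz inequality. So \eqref{pois} and \eqref{int} give, for $0\leq t\leq T$,
$$\norm{u^-(t)}_{H^2(B_{1/2})}\leq C,\qquad\norm{\pd^\alpha u^-(t)}_{L^2(B_{1/2})}\leq C\mu^{|\alpha|-1}\quad(\alpha\neq0).$$
We also have $\norm{v}_{L^2(B_{1/\mu})}\leq C\mu^{-1}\norm v_{H^2(B_{1/2})}$, by Sobolev's inequality if $n=2$ and by Hardy's if $n\geq3$. Therefore $|Vu^-|_3\leq C\mu^{-m-1}\sigma^{-1}$. By \eqref{born2} and \eqref{rem}, the contribution of $u^-$ is at most $C\mu^{-3m}\sigma^{-3}$.

Since $m\geq1$, both contributions are $O(\mu^{-m-5+9\gamma})$. Thus $\eps\leq C\mu^{-m-\kappa}$, and Theorem \ref{t3} is proved.

\end{document}
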